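\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fs}{\mathbb{F}_s}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\wt}{\mathrm{w}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Equicardinal Codes and Pure Resolutions]{Equicardinal Codes and Pure Resolutions over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, over every finite field and with finitely many exceptions up to replication, the indecomposable linear codes whose minimal codewords all have the same weight. They are the replications of single parity check codes, and of simplex and first order Reed-Muller codes defined over a subfield. In matroid terms, this extends Murty's 1971 classification of binary equicardinal matroids to all finite fields in large corank. It follows that the Stanley-Reisner ideal of an indecomposable code of large dimension has a pure resolution as soon as it is generated in one degree. We also determine all $q$-ary codes of dimension greater than $2q$ that have a pure resolution. The bound $2q$ is attained by the extended ternary Golay code.
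\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a linear code of dimension $k$ over the finite field $\Fq$. Johnsen and Verdure \cite{JV1} attached to $C$ the graded Betti numbers $\beta_{i,j}$ of the Stanley-Reisner ring of its parity check matroid. The number $\beta_{1,j}$ counts, up to scalars, the \emph{minimal} codewords of weight $j$. These are the nonzero codewords whose support does not properly contain that of another nonzero codeword. We call $C$ \emph{equicardinal} if all its minimal codewords have the same weight, so that the Stanley-Reisner ideal is generated in one degree. We call $C$ \emph{pure} if its resolution is pure, that is, if for each $i\le k$ there is just one $j$ with $\beta_{i,j}\neq 0$.

The problem of classifying equicardinal codes is much older than this terminology. It is the representable case of the problem of classifying matroids whose circuits all have the same size, or dually, \emph{matroid designs}. This goes back to Young, Murty and Edmonds \cite{YME} in 1970. Murty \cite{Mu} solved it for $q=2$. Later work treats binary matroids with two circuit sizes \cite{LRW} and bicircular matroids \cite{LMNRS}. Over an arbitrary finite field, Bonisoli \cite{Bo} showed that a code in which \emph{all} nonzero words have the same weight is a replicated simplex code. As far as we know, there is no classification of equicardinal codes, even in large dimension, for any $q>2$.

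Pure codes correspond to the representable \emph{perfect} matroid designs, for which we refer to the survey \cite{De}. MDS codes and constant weight codes are pure \cite{JV1,JV2}. Ghorpade and Singh \cite{GS} gave a criterion for purity and applied it to first order Reed-Muller codes and several two-weight codes. Ghorpade and Ludhani \cite{GL} decided which Reed-Muller codes are pure. These results concern particular families of codes.

Our main results are the classification of all indecomposable equicardinal codes over $\Fq$ of dimension at least some $k_0(q)$, and of all pure codes of dimension greater than $2q$. The starting point is the method by which Ghorpade, Johnsen, Ludhani and Pratihar \cite{GJLP} found the Betti numbers of $\RM_q(2,2)$; see also \cite{AJ}. They describe the cycles of the matroid geometrically, read local Betti numbers from the M\"obius function, and solve the Boij-S\"oderberg equations for the remaining ones. We solve the same equations for the shifts instead. For an equicardinal code, this shows that the lattice of cycles determines every shift up to a common factor. So only finitely many local pictures occur in each dimension, however long the code is, and Ramsey's theorem becomes applicable.

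The results are stated in Section~\ref{sec2}, and the plan of the proof is given in Section~\ref{sec3}. Equicardinal codes are treated in Sections~\ref{sec4} and~\ref{sec5}, and pure codes in Section~\ref{sec6}. Section~\ref{sec7} contains examples in small dimension.

\section{The Standard Codes and the Main Results}\label{sec2}

Throughout, codes are nonzero and have no identically zero coordinate, and we identify monomially equivalent codes. A code is \emph{indecomposable} if it is not a direct sum of two codes. A direct sum is equicardinal exactly when its summands are equicardinal with the same minimum distance, so it is enough to classify the indecomposable ones. The \emph{$a$-fold replication} of a code is obtained by repeating each coordinate $a$ times.

\begin{definition}
A $k$-dimensional code over $\Fq$ is \emph{standard} if it is a replication of one of the following, where $\Fs$ is a subfield of $\Fq$.
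\begin{itemize}
\item[(S)] The $[k+1,k,2]$ single parity check code.
\item[(P)] The $\Fq$-span of the $k$-dimensional simplex code over $\Fs$.
\item[(A)] The $\Fq$-span of the Reed-Muller code $\RM_s(1,k-1)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
For every prime power $q$ there is an integer $k_0(q)$ such that an indecomposable code over $\Fq$ of dimension at least $k_0(q)$ is equicardinal if and only if it is standard. All other indecomposable equicardinal codes over $\Fq$ are replications of finitely many codes.
\end{theorem}

In the language of matroids, let $M$ be a connected $\Fq$-representable matroid of corank $k\ge k_0(q)$ whose circuits all have the same size. Then $M$ is obtained from $U_{1,k+1}$, $\PG(k-1,s)^*$ or $\AG(k-1,s)^*$ by replacing all elements by series classes of one size.

\begin{theorem}\label{pure}
A code over $\Fq$ of dimension $k>2q$ is pure if and only if it is standard or a replication of $\Fq^k$. For $q=3$, the conclusion fails when $k=2q$.
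\end{theorem}

The columns of a generator matrix of the codes (S), (P) and (A) form a frame ($k+1$ points in general position), a subgeometry $\PG(k-1,s)$, and an affine subgeometry $\AG(k-1,s)$, respectively. In each case the number of columns in a subspace spanned by columns depends only on its dimension. By the facts recalled in Section~\ref{sec3}, these codes and $\Fq^k$ are therefore pure. This gives the ``if'' parts of both theorems. The shifts of the $a$-fold replications are
$$
d_i=a(i+1),\qquad d_i=a\,\frac{s^k-s^{k-i}}{s-1},\qquad d_i=a\left(s^{k-1}-\lfloor s^{k-1-i}\rfloor\right),
$$
respectively, for $1\le i\le k$. The $\ell$-th elongation of a pure matroid is pure with shifts $d_{\ell+1},\dots,d_k$ (see \cite[\S4]{GJLP}). So Theorem~\ref{main} and the Herzog-K\"uhl formula \cite{HK} give the following.

\begin{corollary}\label{betti}
Let $C$ be an indecomposable code over $\Fq$ of dimension $k\ge k_0(q)$ whose Stanley-Reisner ideal is generated in one degree. Then $C$ is pure, its shifts are given by one of the three formulas above, and the Betti numbers of its elongations are
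$$
\beta^{(\ell)}_{i-\ell,\,d_i}=\prod_{\ell<j\le k,\ j\ne i}\frac{d_j}{|d_j-d_i|}\qquad\text{for }0\le \ell<i\le k .
$$
\end{corollary}

These numbers determine all the higher weight spectra of $C$, by the procedure of \cite{JRV} and \cite[\S3]{GJLP}.

\section{Cycles, Betti Numbers and Shifts}\label{sec3}

The proof of Theorem~\ref{main} consists of three steps.
\begin{itemize}
\item[(1)] Show that an equicardinal code is determined, up to replication, by the set of its columns, and that indecomposability survives shortening.
\item[(2)] Show that every large indecomposable equicardinal code can be shortened to a standard code of any prescribed dimension.
\item[(3)] Undo the shortening one dimension at a time, and show that the code remains standard.
\end{itemize}
We carry out Step (1) in this section, after fixing a geometric language.

Let $C$ be an $[n,k,d]_q$-code and $V=\Fq^k$. A \emph{point} is a one-dimensional subspace of $V$, and all dimensions are vector space dimensions. Let $X$ be the set of points spanned by the columns of a generator matrix. Give $P\in X$ the \emph{mass}
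$$
\nu(P)=\frac{\text{number of columns spanning }P}{d}.
$$
We call $(X,\nu)$ the \emph{system} of $C$, and we apply to it the adjectives defined for $C$. The mass of a subset of $V$ is the total mass of the points of $X$ in it. Codewords are linear forms $c$ on $V$, and we write $\wt(c)=\nu\{c\ne0\}$. Thus $\wt(c)\ge1$ for $c\neq0$. The system is decomposable if $X\subseteq V_1\cup V_2$ for some nontrivial decomposition $V=V_1\oplus V_2$.

A \emph{flat} is a subspace spanned by points of $X$, and a \emph{hyperflat} is a flat of codimension one. A form is a minimal codeword exactly when its kernel is a hyperflat. Hence $X$ is equicardinal if and only if
\begin{equation}\label{eq:equi}
\nu(X\setminus H)=1\qquad\text{for every hyperflat }H.
\end{equation}
For a flat $F\ne V$, the \emph{quotient} $X/F$ is the image of $X\setminus F$ in $V/F$, where the masses of points with the same image are added. It corresponds to a shortened code. Clearly \eqref{eq:equi} passes to quotients.

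We recall the following facts from \cite{JV1} and \cite[\S4]{GJLP}. The \emph{cycles} of nullity $i$ of the parity check matroid are the complements of the flats of codimension $i$. Let $\mu$ be the M\"obius function of the lattice of cycles, so that $\mu(\emptyset)=1$ and $\sum_{\tau\subseteq\sigma}\mu(\tau)=0$ for each cycle $\sigma\neq\emptyset$. The multigraded Betti number $\beta_{i,\sigma}$ is nonzero if and only if $\sigma$ is a cycle of nullity $i$, and then $\beta_{i,\sigma}=|\mu(\sigma)|$. In particular, $\mu$ never vanishes, and $C$ is pure if and only if flats of equal dimension have equal mass.

\begin{lemma}\label{shifts}
Let $(X,\nu)$ be equicardinal.
\begin{itemize}
\item[$(a)$] The function $\nu$ is determined by the set $X$.
\item[$(b)$] If a flat $F$ of codimension $2$ lies in exactly $r+1$ hyperflats, then $1\le r\le q$, and $\nu(H\setminus F)=1/r$ for each of these hyperflats $H$.
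\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma=X\setminus F$ be a cycle of nullity at least $2$. The Boij-S\"oderberg equation with exponent one for the restriction of the matroid to $\sigma$ reads
\begin{equation}\label{eq:BS}
\sum_{\tau\subseteq\sigma}\mu(\tau)\,\nu(\tau)=0 .
\end{equation}
To check it directly, fix $P\in\sigma$. The cycles in $\sigma$ that avoid $P$ are the subcycles of the nonempty cycle $X\setminus(F+P)$. So $\mu$ sums to zero over them, and hence also over the cycles in $\sigma$ that contain $P$.

Cycles of nullity one have mass $1$. Since $\mu(\sigma)\ne0$, equation \eqref{eq:BS} determines the masses of all cycles by induction. As $X$ and $X\setminus\{P\}$ are cycles, this proves $(a)$. In $(b)$, the set $X/F$ consists of $r+1$ points spanning a projective line, so $1\le r\le q$. Here $\mu(\sigma)=r$, so \eqref{eq:BS} gives $\nu(\sigma)=1+1/r$. Now use \eqref{eq:equi}.
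\end{proof}

For later use we record the masses of the standard systems of dimension $k\ge 2$. Put $\omega=s/(s-1)$. Then
\begin{equation}\label{eq:masses}
\begin{array}{lll}
\text{(S)}& \nu(P)=1/2, & \nu(X)=(k+1)/2,\\[.2em]
\text{(P)}& \nu(P)=s^{1-k}, & \nu(X)=\omega(1-s^{-k}),\\[.2em]
\text{(A)}& \nu(P)=s^{2-k}/(s-1),\quad & \nu(X)=\omega .
\end{array}
\end{equation}

\begin{lemma}\label{connected}
Every quotient of an indecomposable equicardinal system is indecomposable.
\end{lemma}

\begin{proof}
It suffices to consider $X/P$ for $P\in X$. Suppose it is decomposable. Then $X\subseteq U_1\cup U_2$ for flats $U_1,U_2$ of dimension at least $2$ with $U_1\cap U_2=P$. For a flat $H$ with $U_i=H\oplus P$, put $a(H)=\nu(U_i\setminus(H\cup P))$. If $H_1$ and $H_2$ are such flats for $U_1$ and $U_2$, then $H_1+H_2$ is a hyperflat, so
\begin{equation}\label{eq:conn}
a(H_1)+a(H_2)+\nu(P)=1 .
\end{equation}
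In particular, $a(H_i)$ does not depend on the choice of $H_i$.

There is a point $Q\in X$ in $U_1\setminus(H_1\cup P)$, since otherwise $V=H_1\oplus U_2$ would decompose $X$. Choose a flat $F$ of codimension one in $H_1$ that does not contain the $H_1$-component of $Q$. Then $H_1'=F+Q$ is another complement of $P$ in $U_1$, and $H_1\cap H_1'=F$. Every point of $X$ outside the hyperflat $F+U_2$ lies in $U_1\setminus P$ and is missed by $H_1$ or by $H_1'$. Hence $1\le a(H_1)+a(H_1')=2a(H_1)$. Likewise $1\le 2a(H_2)$. This contradicts \eqref{eq:conn}, because $\nu(P)>0$.
\end{proof}

\section{Identifying the Unavoidable Quotients}\label{sec4}

Ramsey's theorem is a familiar tool for finding unavoidable minors of matroids; see, for example, \cite{DOOV}. We combine it with the following theorem of de Finetti and Ryll-Nardzewski \cite[Theorem 1.1]{Ka}.

\begin{theorem}\label{finetti}
Let $x_1,x_2,\dots$ be random elements of a finite set. Suppose that $(x_{i_1},\dots,x_{i_m})$ has the same law as $(x_1,\dots,x_m)$ whenever $i_1<\dots<i_m$. Then there is a random probability distribution $\rho$ such that, conditionally on $\rho$, the $x_i$ are independent with law $\rho$.
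\end{theorem}

\begin{proposition}\label{unavoidable}
Let $t\ge2$. Every indecomposable equicardinal system over $\Fq$ whose dimension is large enough in terms of $q$ and $t$ has a $t$-dimensional quotient of type {\rm(S)} or {\rm(P)}.
\end{proposition}

\begin{proof}
Suppose there are counterexamples of unbounded dimension. In each counterexample $X$, choose coordinates so that the unit vectors $e_i$ belong to $X$. For a nonempty set $I$ of indices, let $X_I$ be the projection of $X$ to the coordinates in $I$, listed in increasing order. This is a quotient of $X$ containing the unit vectors. It is equicardinal, and it is indecomposable by Lemma~\ref{connected}. By Lemma~\ref{shifts}$(a)$, there are only finitely many possibilities for $X_I$, masses included, when $|I|$ is given.

By Ramsey's theorem, for every $n$ some counterexample has an $n$-set $I$ such that $X_J$ depends only on $|J|$ for $J\subseteq I$. K\"onig's lemma then yields systems $X_n$ in $\Fq^n$, for $n\ge1$, each a quotient of a counterexample, such that
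\begin{equation}\label{eq:hom}
\text{the projection of $X_n$ to any $m$ coordinates is $X_m$.}
\end{equation}
We obtain a contradiction by showing that each $X_n$ with $n\ge2$ has type (S) or (P).

The form $x_1$ is minimal, so the points with $x_1\ne0$ have total mass $1$. Normalize them by $x_1=1$. By \eqref{eq:hom}, their masses define a random sequence $x_2,x_3,\dots$ to which Theorem~\ref{finetti} applies. Let $\rho_0$ be the resulting random distribution.

\smallskip
\emph{Case 1: $\rho_0$ is almost surely concentrated on one element.} Then every point with $x_1\ne0$ has the form $(1,a,\dots,a)$. So in $X_3$,
$$
\{x_1x_2\ne0\}=\{x_1\ne0,\ x_2=x_3\ne0\}\subseteq\{x_2x_3\ne0\}.
$$
The two outer sets have equal mass by \eqref{eq:hom}, so all three sets coincide. Using \eqref{eq:hom} again, we draw two conclusions. A point of $X_n$ with two nonzero coordinates has $x_1\ne0$, and any two nonzero coordinates of a point are equal. So $X_n$ consists of the unit vectors and possibly $\mathbf 1=(1,\dots,1)$. As $X_n$ is indecomposable, it has type (S).

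\smallskip
\emph{Case 2: for some $a\ne b$, we have $\rho_0(a)\rho_0(b)>0$ with positive probability.} Then $(1,v)\in X_{n+1}$ for all $v\in\{a,b\}^n$, and so every nonzero $v\in\{a,b\}^n$ gives a point of $X_n$. We claim that for distinct indices $i_1,j_1,\dots,i_m,j_m$, the form
\begin{equation}\label{eq:alt}
c=(x_{i_1}-x_{j_1})+\dots+(x_{i_m}-x_{j_m})
\end{equation}
is minimal. Indeed, $c$ vanishes at $a\mathbf 1$, at all the vectors $a\mathbf 1+(b-a)(e_{i_l}+e_{j_{l'}})$, and at the unit vectors with other indices. The span of these vectors contains every $e_{i_l}+e_{j_{l'}}$, and so it is the whole kernel of $c$.

Next we bound the mass of $X_n$. Add up a uniformly random subset of the forms $x_1-x_2,\ x_3-x_4,\dots$. The sum $c$ has $\wt(c)\le1$ by \eqref{eq:alt}. At a point where one of these forms is nonzero, $c$ is nonzero with probability at least $1/2$. So such points have total mass at most $2$. The same holds for $x_2-x_3,\ x_4-x_5,\dots$. The only point left is $\mathbf 1$, whose mass is at most $\wt(x_1)=1$. Thus $\nu(X_n)\le5$.

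Give a nonzero vector spanning $P\in X_n$ the probability $\nu(P)/(5(q-1))$, and give the remaining probability to the zero vector. By \eqref{eq:hom}, these laws define a random sequence $x_1,x_2,\dots$ to which Theorem~\ref{finetti} applies. Let $\rho$ be the resulting random distribution. Then
\begin{equation}\label{eq:mean}
\mathbb E\,\Pr(c=0\mid\rho)=4/5\qquad\text{for every minimal form }c.
\end{equation}
We apply \eqref{eq:mean} three times.

First compare $x_1-x_2$ with $x_1-x_2+x_3-x_4$. The conditional probabilities are $q^{-1}\sum_\chi|\hat\rho(\chi)|^2$ and $q^{-1}\sum_\chi|\hat\rho(\chi)|^4$, where $\chi$ runs over the additive characters of $\Fq$ and $\hat\rho(\chi)=\sum_z\rho(z)\chi(z)$. Since $|\hat\rho|\le1$, almost surely every $|\hat\rho(\chi)|$ is $0$ or $1$. Let $G$ be the additive group generated by the differences of elements in the support of $\rho$. Then $|\hat\rho(\chi)|=1$ exactly when $\chi$ is trivial on $G$. It follows that $\rho$ is uniform on a coset of $G$.

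Next compare $x_1-x_2$ with $x_1$. The conditional probabilities are $1/|G|$ and $\rho(0)\le 1/|G|$. So almost surely $\rho$ is uniform on $G$ itself.

Finally, let $R=\{\lambda\in\Fq^*:(1,\lambda)\in X_2\}$. For $\lambda\in R$ the form $x_2-\lambda x_1$ is minimal, and it vanishes with conditional probability $|G\cap\lambda G|/|G|^2\le1/|G|$. Hence $\lambda G=G$ for every $G$ that occurs with positive probability. On the other hand, the quotient of any two nonzero elements of such a $G$ lies in $R$. So every nonzero $G$ that occurs equals $g(R\cup\{0\})$, for any nonzero $g\in G$. Consequently $R\cup\{0\}$ is closed under addition and multiplication, and it is a subfield $\Fs$. The points of $X_n$ are those spanned by vectors in the groups $G^n$. Thus $X_n=\PG(n-1,s)$, which has type (P).
\end{proof}

\section{Lifting a Standard Quotient}\label{sec5}

We now take up Step (3), beginning with frames.

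\begin{lemma}\label{liftS}
Let $X$ be indecomposable and equicardinal, and let $P\in X$. If $X/P$ has type {\rm(S)} and dimension $t\ge4$, then $X$ has type {\rm(S)}.
\end{lemma}

\begin{proof}
Write $V=\Fq^t\oplus\Fq$ with $P=(0,1)$. Represent $X/P$ by vectors $v_0,\dots,v_t$ with sum zero. Let $T_i=\{y:(v_i,y)\in X\}$, and put $\pi_i(y)=2\nu(v_i,y)$, with $\pi_i(y)=0$ for $y\notin T_i$. By \eqref{eq:masses}, each $\pi_i$ is a probability distribution.

A tuple $(y_0,\dots,y_t)$ with sum zero defines a hyperplane that contains all $(v_i,y_i)$ and avoids $P$. It is a hyperflat if $y_i\in T_i$ for at least $t$ indices. For all such tuples, \eqref{eq:equi} gives
$$
\sum_{i=0}^t\bigl(1-\pi_i(y_i)\bigr)=D,\qquad\text{where } D=2-2\nu(P)<2 .
$$
If every $T_i$ had at least two elements, we could choose $y_i\in T_i$ with $\pi_i(y_i)\le1/2$ for $t\geq 4$ indices, giving $D\ge2$. So we may assume $T_0=\{y_0\}$.

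Suppose another set, say $T_1$, has at least two elements. Choose $y_i\in T_i$ for $i\ge1$ with $y_0+\dots+y_t\ne0$. We can make the sum zero by changing $y_0$, or by changing $y_1$. The two choices give
$$
D=1+\sum_{i\ge1}\bigl(1-\pi_i(y_i)\bigr)\qquad\text{and}\qquad D\le1+\sum_{i\ge2}\bigl(1-\pi_i(y_i)\bigr).
$$
This is impossible, as $\pi_1(y_1)<1$. So $T_i=\{y_i\}$ for every $i$. Indecomposability forces $\sum y_i\ne0$, and then $X$ is a frame.
\end{proof}

For the other two types we use an identity that appears in the work of Ashikhmin and Barg \cite{AB}. Suppose all points and the forms $c,c'$ are defined over $\Fs$, and $c'$ vanishes at every point where $c$ does. At each remaining point, exactly one of the forms $c'+\alpha c$ vanishes. Hence
\begin{equation}\label{eq:AB}
\sum_{\alpha\in\Fs}\wt(c'+\alpha c)=(s-1)\,\wt(c).
\end{equation}

\begin{lemma}\label{plotkin}
Let $X\subseteq\PG(k-1,s)$ be equicardinal of dimension $k\ge2$. If $\nu(X)<\omega+\frac1{s(s-1)}$, then $X$ has type {\rm(P)} or {\rm(A)} over $\Fs$.
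\end{lemma}

\begin{proof}
We consider only forms over $\Fs$. If $c\ne0$ is not minimal, then some form $c'$ independent of $c$ vanishes at all zeros of $c$ in $X$. By \eqref{eq:AB}, $\wt(c)\ge\omega$. Suppose $c_1,c_2$ are independent and both are not minimal. Then $\nu\{c_1c_2\ne0\}\ge2\omega-\nu(X)$, and therefore
$$
s-1\le\sum_{\alpha\in\Fs^*}\wt(c_1+\alpha c_2)\le(s-1)\nu(X)-\nu\{c_1c_2\neq0\}\le s\,\nu(X)-2\omega .
$$
This says $\nu(X)\ge\omega+\frac1{s(s-1)}$, contrary to the hypothesis.

So $\nu(X\setminus H)=1$ for all hyperplanes $H$ of $\PG(k-1,s)$ with at most one exception $H_0$. Let $N$ be the non-incidence matrix of points and hyperplanes. It is invertible, since $NN^{\mathsf T}=s^{k-2}I+(s-1)s^{k-2}J$, where $J$ is the all-one matrix. Hence $\nu$, extended by zero, is invariant under the stabilizer of $H_0$ in $\mathrm{GL}_k(\Fs)$. As $X$ spans $V$, it is either $\PG(k-1,s)$ or the complement of $H_0$.
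\end{proof}

\begin{proposition}\label{liftP}
Let $X$ be indecomposable and equicardinal, and let $P\in X$. Suppose $X/P$ has type {\rm(P)} or {\rm(A)} over $\Fs$ and dimension $t$, where $2^t>400q^{10}$. Then $X$ has type {\rm(P)} or {\rm(A)} over $\Fs$.
\end{proposition}

\begin{proof}
Choose a hyperflat $H$ that avoids $P$. Take coordinates $(x,y)\in\Fq^t\oplus\Fq$ with $H=\{y=0\}$, $P=(0,1)$ and $X/P\subseteq\PG(t-1,s)$. Each point of $X\setminus\{P\}$ has a representative $(x,y)$ with $0\ne x\in\Fs^t$, unique up to $\Fs^*$. Call a coset $\kappa\in\Fq^*/\Fs^*$ \emph{occupied} if $y\in\kappa$ for one of these points. Since $X$ is indecomposable, some coset is occupied. We will show that only one is, and that $\nu(P)$ is small.

For a linear form $\xi$ on $\Fs^t$, put $u(\xi)=\nu\{y=0,\ \xi(x)\ne0\}$. We first note that
\begin{equation}\label{eq:lower}
u(\xi)\ge 1/q\ \text{ if }\xi\ne0,\qquad \nu\{x\neq0,\ y\in\kappa\}\ge 1/q\ \text{ if $\kappa$ is occupied.}
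\end{equation}
Indeed, the zeros of $\xi$ in $X\cap H$ lie in a flat $F$ of codimension one in $H$, and $\nu(H\setminus F)\ge1/q$ by Lemma~\ref{shifts}$(b)$. For the second inequality, take a point $Q=(x_0,y_0)$ with $y_0\in\kappa$, and a flat $F$ of codimension one in $H$ that does not contain $(x_0,0)$. This flat is defined over $\Fs$. So all points of $X$ in $(F+Q)\setminus F$ have $y\in\kappa$, and Lemma~\ref{shifts}$(b)$ applies again.

Now choose $\xi$ uniformly at random, and put $\eta=s^{2-t}$ and $\varepsilon=1/(4q^2)$. By \eqref{eq:masses}, each fibre of $X\setminus\{P\}\to X/P$ has mass at most $\eta$, and the total mass of the fibres is at most $2$. The values $\xi(x)$ on different fibres are pairwise independent. So the mass of a subset of $X\setminus\{P\}$, whose membership is decided at each point by $\xi(x)$, has variance at most $2\eta$.

The mean of $u(\xi)$ is $m=(1-1/s)\nu(H)$. Since $\nu(H)=\nu(X/P)+\nu(P)-1$, we find from \eqref{eq:masses} that
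\begin{equation}\label{eq:m}
m\ge\frac1s-s^{-t}+\frac{\nu(P)}2\ge\frac1s-\varepsilon+\frac{\nu(P)}2>\frac1{2s}.
\end{equation}
Call $\xi$ \emph{biased} if $|u(\xi)-m|\ge\varepsilon$. The zero form is biased. By Chebyshev's inequality, $\xi$ is biased with probability at most $32q^4\eta$, so there are at most $32q^6$ biased forms. We claim that some $\xi$ has the following three properties.
\begin{itemize}
\item[(i)] $\xi$ is not biased.
\item[(ii)] For each biased $\xi'\ne0$, some point of $X\cap H$ has $\xi(x)=0\ne\xi'(x)$.
\item[(iii)] For each $a$ in an occupied coset, some point of $X$ has $y=a\xi(x)\ne0$.
\end{itemize}
Each condition in (ii) or (iii) asks for a certain mass to be positive. By \eqref{eq:lower}, this mass has mean at least $1/q^2$, so the condition fails with probability at most $2q^4\eta$. The total probability of failure is at most
$$
32q^4\eta+(32q^6+q)\,2q^4\eta\le100q^{10}\eta<1 .
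$$
This proves the claim. Fix such a $\xi$.

The subspace $F=\{y=\xi(x)=0\}$ is a flat. Otherwise some form $\xi'$ over $\Fs$, independent of $\xi$, vanishes on $X\cap F$. By (ii), none of the forms $\xi'+\alpha\xi$ is biased. Then \eqref{eq:AB}, applied to $X\cap H$, gives $s(m-\varepsilon)<(s-1)(m+\varepsilon)$. So $m<2s\varepsilon\le1/(2s)$, contradicting \eqref{eq:m}.

The hyperflats through $F$ are $\{\xi(x)=0\}$ and the hyperplanes $\{y=a\xi(x)\}$ for $a$ in some set $T$ containing $0$. By Lemma~\ref{shifts}$(b)$, (i) and \eqref{eq:m},
\begin{equation}\label{eq:T}
\frac1{|T|}=\nu(H\setminus F)=u(\xi)>\frac1s-2\varepsilon+\frac{\nu(P)}2>\frac1{s+1}.
\end{equation}
Thus $|T|\le s$. By (iii), $T$ contains every occupied coset. So exactly one coset is occupied, and $|T|=s$. After rescaling $y$, we have $X\subseteq\PG(t,s)$. Moreover, \eqref{eq:T} now gives $\nu(P)<4\varepsilon=1/q^2$. Hence $\nu(X)<\omega+\frac1{s(s-1)}$, and Lemma~\ref{plotkin} applies.
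\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $t$ with $2^t>400q^{10}$. Let $X$ be indecomposable and equicardinal, of dimension so large that Proposition~\ref{unavoidable} applies. Then $X/F$ is standard of dimension $t$ for some flat $F$. Choose flats $0=F_0\subset F_1\subset\dots\subset F_j=F$ with $\dim F_i=i$. Each $X/F_i$ is equicardinal, and indecomposable by Lemma~\ref{connected}. Also, $X/F_{i+1}$ is the quotient of $X/F_i$ by a point. By Lemma~\ref{liftS} and Proposition~\ref{liftP}, descending induction shows that every $X/F_i$ is standard. In particular, $X$ is standard.

In the remaining dimensions there are only finitely many sets $X$. By Lemma~\ref{shifts}$(a)$, each of them determines the multiplicities of the columns up to a common factor. This proves the last assertion.
\end{proof}

\section{Codes with a Pure Resolution}\label{sec6}

In this section $X$ is a pure system of dimension $k$. Its points all have the same mass, so each flat of dimension $i$ contains the same number $\alpha_i$ of points of $X$. Put
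$$
s_i=\frac{\alpha_{i+1}-\alpha_i}{\alpha_i-\alpha_{i-1}}\qquad\text{for }1\le i<k .
$$
We begin with some well-known properties of perfect matroid designs (cf.~\cite{YME,De}). Between two nested flats of dimensions $i-1$ and $i+1$ there are exactly $s_i+1$ flats of dimension $i$. So $s_i\in\{1,\dots,q\}$. Also,
$$
\alpha_k=1+s_1+s_1s_2+\dots+s_1\cdots s_{k-1}\qquad\text{and}\qquad \nu(P)=\frac1{s_1\cdots s_{k-1}} .
$$
If $F\subset G$ are flats of dimensions $i<j$, then $(X\cap G)/F$ is again pure, with sequence $(s_{i+1},\dots,s_{j-1})$. In a plane with sequence $(s_i,s_{i+1})$, lines have $s_i+1$ points and points lie on $s_{i+1}+1$ lines. Joining a point to a line that misses it shows that $s_i\le s_{i+1}$. If $s_i=s_{i+1}=s\ge2$, then any two lines meet, and we have a subplane of $\PG(2,q)$ of order $s$. In this case $\Fs$ is a subfield of $\Fq$, and the subplane equals $\PG(2,s)$ in the coordinates given by any of its frames.

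The next lemma is close to the results of Doyen and Hubaut \cite{DH} on locally projective spaces. Representability makes its proof short.

\begin{lemma}\label{top}
If $k\ge3$ and $s_{k-2}=s_{k-1}=s\ge2$, then $X$ has type {\rm(P)} or {\rm(A)} over $\Fs$.
\end{lemma}

\begin{proof}
We have just seen this for $k=3$, and we use induction on $k$. Choose coordinates so that the unit vectors lie in $X$. The projection of $X$ to any three coordinates is a subplane of order $s$ containing the unit vectors. So it is the image of $\PG(2,s)$ under a diagonal matrix. Therefore the ratios $x_j/x_i$, at points of $X$ with $x_ix_j\ne0$, fill a single coset $\kappa_{ij}\in\Fq^*/\Fs^*$, and $\kappa_{ij}\kappa_{jl}=\kappa_{il}$. Rescale the coordinates to make all $\kappa_{1j}$ trivial. Then all $\kappa_{ij}$ are trivial, so $X\subseteq\PG(k-1,s)$. By induction, $\nu(X)=\nu(X/P)+\nu(P)\le\omega+1/s^2$. Now apply Lemma~\ref{plotkin}.
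\end{proof}

\begin{proof}[Proof of Theorem~\ref{pure}]
Suppose $X$ is pure, and is neither standard nor a basis. We show that $k\le2q$.

\smallskip
\emph{Case 1: some value $s\ge2$ occurs twice among the $s_i$.} Take the largest $j$ with $s_{j-2}=s_{j-1}\ge2$, and call this value $s$. By Lemma~\ref{top}, $X\cap G$ has type (P) or (A) over $\Fs$ for every flat $G$ of dimension $j$. So $j<k$ and $s_2=\dots=s_{j-1}=s$. Since $s<s_j<\dots<s_{k-1}\le q$, we have $k-j\le q-2$.

Let $Y$ be the quotient of a $(j+1)$-dimensional flat by one of its points. Each hyperflat of $Y$ meets $Y$ in a subgeometry $\PG(j-2,s)$. Fix a hyperflat $H$ and a point $U\in Y\setminus H$. The quotient $Y/U$ has sequence $(s_3,\dots,s_j)$. As $s_j>s$, it has more points than $Y\cap H$. So there is a point $U'\in Y$ such that the line $UU'$ meets $H$ in a point $Z\notin Y$.

Suppose $Z$ lay on a hyperplane $F$ of $H$ defined over $\Fs$. In the subgeometry $Y\cap(F+U)$, the line $UU'$ would meet the hyperplane $F$, and this would give $Z\in Y$. So the $j-1$ coordinates of $Z$ in $H$ are linearly independent over $\Fs$. Thus $j\le1+\log_sq\le q$, and $k\le2q-2$.

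\smallskip
\emph{Case 2: no value $s\ge2$ occurs twice.} Then there is $u$ with $1\le u<k$ such that $s_1=\dots=s_{u-1}=1<s_u<\dots<s_{k-1}$. In particular, $\alpha_u=u$. Put $b=s_u$.

If $k=u+1$, then $X$ gives an MDS code of length $k+b-1$. Since $X$ is not a frame, this length is at least $k+2$. A standard bound for MDS codes \cite[Chapter 11]{MS} then gives $k\le q-1$.

If $k\ge u+2$, put $c=s_{u+1}$. We use a counting argument of Tits \cite{Ti} for Steiner systems. Take $u+2$ independent points of $X$. Any $u+1$ of them span a flat that contains $b-1$ further points. No further point lies in two of these flats, because $\alpha_u=u$. Hence
$$
u+b+bc=\alpha_{u+2}\ge(u+2)b,\qquad\text{so that}\qquad c\ge u+1-\frac ub\ge\frac u2+1 .
$$
Also, $c=s_{u+1}<\dots<s_{k-1}\le q$ gives $k-u-2\le q-c$. Together these yield $k\le q+c\le2q$.

\smallskip
The last assertion of the theorem follows from Example~\ref{golay} below.
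\end{proof}

\section{Small Dimensions}\label{sec7}

\begin{example}\label{golay}
Let $C$ be the extended ternary Golay code. It is a self-dual $[12,6,6]_3$-code with nonzero weights $6$, $9$ and $12$. Any five columns of a generator matrix are independent, so a flat of dimension $i\le4$ contains exactly $i$ of them. A hyperflat contains at least five columns, and hence exactly six. Thus $C$ is pure, with sequence $(1,1,1,2,3)$. It has dimension $2q$ and is not standard.
\end{example}

\begin{example}
Corollary~\ref{betti} needs its hypothesis on the dimension. Let $q$ be odd. Take the columns $e_1,e_2,e_3$ and $e_1+e_2+e_3$ once each, and the three columns $e_i+e_j$ twice each. These points form the non-Fano configuration. Each of its nine lines contains four columns, so we obtain an indecomposable equicardinal $[10,3,6]_q$-code. The simple points lie on three lines and the double points on four. The M\"obius function now gives
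$$
\beta_{1,6}=9,\qquad\beta_{2,8}=9,\qquad\beta_{2,9}=8,\qquad\beta_{3,10}=9 .
$$
So the code is not pure.
\end{example}

\begin{remark}
Our proof gives no explicit value of $k_0(q)$, because Proposition~\ref{unavoidable} rests on a compactness argument. We have also not listed the finitely many exceptions in Theorem~\ref{main}. A list valid for all $q$ would contain a classification of MDS codes, since these are all equicardinal. In particular, the $[q+1,q-1,3]_q$ Hamming codes show that $k_0(q)\ge q$ for $q\ge4$. They also show that the bound $2q$ in Theorem~\ref{pure} has the right order of magnitude.
\end{remark}

\end{document}
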